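\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bH}{{\bs H}}
\newcommand{\bV}{{\bs V}}
\newcommand{\bW}{{\bs W}}
\newcommand{\bA}{{\bs A}}
\newcommand{\bF}{{\bs F}}
\newcommand{\bP}{{\bs P}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bv}{{\bs v}}
\newcommand{\bw}{{\bs w}}
\newcommand{\by}{{\bs y}}
\newcommand{\bz}{{\bs z}}
\newcommand{\bb}{{\bs b}}
\newcommand{\bff}{{\bs f}}
\newcommand{\bg}{{\bs g}}
\newcommand{\bmu}{{\bs\mu}}
\newcommand{\bxi}{{\bs\xi}}
\newcommand{\bpi}{{\bs\pi}}
\newcommand{\bbeta}{{\bs\beta}}
\newcommand{\one}{{\bs 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of well-posedness for a bulk--boundary\\
Cahn--Hilliard system with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

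\begin{document}
\maketitle

\begin{abstract}
Colli and Fukao proved the well-posedness of the Cahn--Hilliard equation with a
dynamic boundary condition of Cahn--Hilliard type, for two maximal monotone
graphs of which the boundary one dominates. A shorter proof of their theorems
is given, in full generality. The weak solution is obtained from the gradient
flow of the unregularized energy, and its regularity in space comes from a
single stationary inequality. The strong solution is then a consequence of the
continuous dependence estimate, under a condition on the initial datum that is
also necessary.

\vspace{2mm}
\noindent\textbf{Key words:} Cahn--Hilliard system, dynamic boundary condition,
maximal monotone graph, gradient flow, strong solution.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K61, 35K25, 35D30, 35D35,
47J35.
\end{abstract}

\section{Introduction}

Phase separation in a binary mixture is commonly modeled by the Cahn--Hilliard
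equation~\cite{CH58}, which lowers a nonconvex free energy while preserving the
amount of each component. When the wall of the container can store material, a
second equation of the same kind is set on the wall. Let $T>0$, let
$\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected open set with smooth
boundary $\Gamma$, and put $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$.
The order parameter $u$ and the chemical potential $\mu$, with traces
$u_\Gamma$ and $\mu_\Gamma$, have to solve the following problem (P):
\begin{gather}
\partial_t u-\Delta\mu=0\quad\text{in }Q,\label{P1}\\
\mu=-\Delta u+\xi+\pi(u)-f,\quad \xi\in\beta(u)\quad\text{in }Q,\label{P2}\\
\partial_t u_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0
\quad\text{on }\Sigma,\label{P3}\\
\mu_\Gamma=\partial_\nu u-\Delta_\Gamma u_\Gamma+\xi_\Gamma
+\pi_\Gamma(u_\Gamma)-f_\Gamma,\quad
\xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\text{on }\Sigma,\label{P4}\\
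u(0)=u_0\quad\text{in }\Omega,\qquad
u_\Gamma(0)=u_{0\Gamma}\quad\text{on }\Gamma.\label{P5}
\end{gather}
Here $\partial_\nu$ is the outward normal derivative and $\Delta_\Gamma$ is the
Laplace--Beltrami operator. The graphs $\beta,\beta_\Gamma$ are maximal monotone
and the functions $\pi,\pi_\Gamma$ are Lipschitz continuous. By \eqref{P1} and
\eqref{P3}, the total mass $\int_\Omega u\,dx+\int_\Gamma u_\Gamma\,d\Gamma$
does not depend on time.

The model is due to Goldstein, Miranville and Schimperna~\cite{GMS11}. For
general graphs, Colli and Fukao~\cite{CF15} proved continuous dependence and the
existence of weak and strong solutions, assuming as in \cite{CC13,CGS14} that
$\beta_\Gamma$ dominates $\beta$. They add viscosity, regularize both graphs,
and solve the resulting problem by the theory of doubly nonlinear equations and
a fixed point argument. Five lemmas of uniform estimates and space-time
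compactness yield a weak solution, and most of the estimates are taken up again
for the strong one. The later proof of Colli, Gilardi and
Sprekels~\cite{CGS18}, which allows convection, combines the regularization of
the graphs with a Faedo--Galerkin scheme. The treatments of related couplings
in \cite{KS24,LW25} also pass through evolution problems with regularized
graphs.

In this note we prove the three theorems of \cite{CF15} without any such
problem. There are three steps.
\begin{itemize}
\item[(i)] We expand the squared $L^2$ norm of the sum of the elliptic operator
and the monotone terms. The only contribution without a sign contains
$\partial_\nu u$, which is of lower order and is absorbed. This inequality
(Lemma~4.1) takes the place of the successive bounds for $\xi$, $\Delta u$,
$\partial_\nu u$, $\xi_\Gamma$, $\Delta_\Gamma u_\Gamma$. It identifies the
subdifferential of the convex energy under the mass constraint.
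\item[(ii)] The classical theorem on gradient flows then solves (P) for sources
that are regular in space. One energy estimate extends the result to sources
that are regular in time.
\item[(iii)] The continuous dependence estimate, applied to a constant solution
and to time translates, shows that the same solution is strong for regular data.
\end{itemize}
Thus no viscosity, discretization or space-time compactness is needed. We quote
only textbook facts on monotone operators and linear elliptic equations. They
are stated in Subsection~2.3 and in the Appendix, and none of them involves the
coupling between bulk and boundary.

Several of the ideas have a history. For Neumann conditions, the plan of
identifying a subdifferential and then applying the abstract theory was carried
out by Kenmochi, Niezg\'odka and Paw{\l}ow~\cite{KNP95} and by Abels and
Wilke~\cite{AW07}. Our bound for the mean value of the chemical potential is a
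variant of the device in \cite{KNP95,MZ04}. Estimating the angle between an
operator and a Yosida approximation goes back to Br\'ezis, Crandall and
Pazy~\cite{BCP70}, and the comparisons in (iii) are familiar from nonlinear
semigroups~\cite{Bre73}. With dynamic boundary conditions, a subdifferential
representation is used in \cite{CGNS17} for Allen--Cahn equations. The work
closest to (i) is that of Giorgini, Knopf and Stange~\cite{GKS25}, who
characterize the subdifferential of the bulk--surface energy and apply it to
regularity; trace interpolation is among their tools as well. Their potentials
are of class $C^2$ in $(-1,1)$ with derivatives that blow up at $\pm1$, whereas
here the graphs may be multivalued.

The material is arranged as follows. Section~2 contains the notation, the
statements on weak solutions and the evolution inclusion behind (P). Section~3
deals with continuous dependence, by the usual argument. In Section~4 we carry
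out (i)--(iii). Two linear lemmas are proved in Section~5.
\begin{itemize}
\item[1.] Introduction
\item[2.] Main results
 \begin{itemize}
 \item[2.1.] Weak formulation
 \item[2.2.] Definition of the solution and main theorems
 \item[2.3.] Abstract formulation
 \end{itemize}
\item[3.] Continuous dependence
\item[4.] Existence
 \begin{itemize}
 \item[4.1.] A priori estimate
 \item[4.2.] The stationary problem
 \item[4.3.] The evolution problem
 \item[4.4.] Regularity result
 \end{itemize}
\item[5.] Appendix
\end{itemize}

\section{Main results}

We keep the setting and the numbering of the theorems of \cite{CF15}. Admissible
graphs include $r^3$, $\ln((1+r)/(1-r))$ and $\partial I_{[-1,1]}(r)$, which
correspond to the quartic, logarithmic and double obstacle potentials.

\subsection{Weak formulation}

Bold letters stand for pairs, as in $\bz=(z,z_\Gamma)$ and $\one=(1,1)$. We use
the Hilbert spaces
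\begin{gather*}
\bH:=L^2(\Omega)\times L^2(\Gamma),\qquad \bW:=H^2(\Omega)\times H^2(\Gamma),\\
\bV:=\{\bz\in H^1(\Omega)\times H^1(\Gamma): z_\Gamma=z_{|_\Gamma}\},
\end{gather*}
with the product norms, and we set
\begin{gather*}
a(\bz,\by):=\int_\Omega\nabla z\cdot\nabla y\,dx
+\int_\Gamma\nabla_\Gamma z_\Gamma\cdot\nabla_\Gamma y_\Gamma\,d\Gamma,\\
m(\bz):=\frac{(\bz,\one)_\bH}{|\Omega|+|\Gamma|},\qquad
\bP\bz:=\bz-m(\bz)\one .
\end{gather*}
Then $\bP$ is the orthogonal projection of $\bH$ onto
$\bH_0:=\{\bz\in\bH:m(\bz)=0\}$. By Lemma~A in the Appendix,
$\bV_0:=\bV\cap\bH_0$ is dense in $\bH_0$ and, for some $c_p>0$,
\begin{equation}\label{poin}
c_p|\bz|_\bV^2\le a(\bz,\bz)=:|\bz|_{\bV_0}^2\quad\text{for all }\bz\in\bV_0 .
\end{equation}
We regard $\bV\subset\bH\subset\bV^*$ and $\bV_0\subset\bH_0\subset\bV_0^*$ as
Hilbert triplets, and write $\langle\cdot,\cdot\rangle$ for the pairing of
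$\bV_0^*$ with $\bV_0$. Let $\bF:\bV_0\to\bV_0^*$ be the Riesz isomorphism,
$\langle\bF\bz,\by\rangle=a(\bz,\by)$. The inner product of $\bV_0^*$ is
$(\bz,\by)_*:=\langle\bz,\bF^{-1}\by\rangle$, with norm $|\cdot|_*$. In
particular,
\begin{equation}\label{interp}
|\bz|_\bH^2\le|\bz|_*|\bz|_{\bV_0}\quad\text{for all }\bz\in\bV_0 .
\end{equation}
Hence every function in $H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)$ belongs to
$C([0,T];\bH_0)$, and all its values lie in $\bV_0$. Finally, let
\[
\bA\bz:=(-\Delta z,\ \partial_\nu z-\Delta_\Gamma z_\Gamma)
\quad\text{for }\bz\in\bW\cap\bV .
\]
Green's formula reads $(\bA\bz,\by)_\bH=a(\bz,\by)$ for all $\by\in\bV$.

\subsection{Definition of the solution and main theorems}

Put $m_0:=m(\bu_0)$ and $\bv_0:=\bu_0-m_0\one$. The letters $\bu$ and $\bv$,
with any index, are always related by $\bu=\bv+m_0\one$. We write
$\bpi(\bz):=(\pi(z),\pi_\Gamma(z_\Gamma))$. For $\bxi,\bz\in\bH$, the inclusion
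$\bxi\in\bbeta(\bz)$ means that $\xi\in\beta(z)$ a.e.\ in $\Omega$ and
$\xi_\Gamma\in\beta_\Gamma(z_\Gamma)$ a.e.\ on $\Gamma$.

\paragraph{Definition 2.1.}
{\it A weak solution of {\rm(P)} is a triplet $(\bv,\bmu,\bxi)$ with
\begin{gather*}
\bv\in H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)\cap L^2(0,T;\bW),\\
\bmu\in L^2(0,T;\bV),\qquad\bxi\in L^2(0,T;\bH),
\end{gather*}
such that $\bv(0)=\bv_0$ and, a.e.\ in $(0,T)$, $\bxi\in\bbeta(\bu)$ and}
\begin{gather}
\langle\bv',\bz\rangle+a(\bmu,\bz)=0\quad\text{for all }\bz\in\bV_0,\label{w1}\\
(\bmu,\bz)_\bH=a(\bv,\bz)+\bigl(\bxi+\bpi(\bu)-\bff,\bz\bigr)_\bH
\quad\text{for all }\bz\in\bV.\label{w2}
\end{gather}

\paragraph{Definition 2.2.}
{\it A strong solution of {\rm(P)} is a triplet $(\bu,\bmu,\bxi)$ with
\begin{gather*}
\bu\in W^{1,\infty}(0,T;\bV^*)\cap H^1(0,T;\bV)\cap L^\infty(0,T;\bW),\\
\bmu\in L^\infty(0,T;\bV)\cap L^2(0,T;\bW),\qquad\bxi\in L^\infty(0,T;\bH),
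\end{gather*}
for which \eqref{P1}--\eqref{P5} hold almost everywhere.}

\medskip
The first group of assumptions is the following.
\begin{itemize}
\item[(A1)] $\bff\in L^2(0,T;\bH)$.
\item[(A2)] $\bu_0\in\bV$.
\item[(A3)] $\beta=\partial\widehat\beta$ and
$\beta_\Gamma=\partial\widehat\beta_\Gamma$, where
$\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]$ are convex, lower
semicontinuous and vanish at $0$.
\item[(A4)] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous, with constants
$L,L_\Gamma$.
\end{itemize}

\paragraph{Theorem 2.1.}
{\it Let {\rm(A1)--(A4)} hold and let $m_0$ be fixed. If
$(\bv^{(i)},\bmu^{(i)},\bxi^{(i)})$, $i=1,2$, are weak solutions with data
$\bff^{(i)}$, $\bv_0^{(i)}$, then $\bw:=\bv^{(1)}-\bv^{(2)}$ satisfies
\[
|\bw(t)|_*^2+\int_0^t|\bw|_{\bV_0}^2\,ds\le
C\left\{\bigl|\bv_0^{(1)}-\bv_0^{(2)}\bigr|_*^2
+\int_0^t\bigl|\bff^{(1)}-\bff^{(2)}\bigr|_{\bV^*}^2\,ds\right\}
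\]
for all $t\in[0,T]$, where $C$ depends only on $c_p$, $L$, $L_\Gamma$ and $T$.}

\medskip
For existence, three more assumptions are made. In them, $\beta^\circ(r)$ is the
element of $\beta(r)$ of least modulus, and likewise for $\beta_\Gamma$.
\begin{itemize}
\item[(A5)] $\bff\in L^2(0,T;\bV)$ or $\bff\in W^{1,1}(0,T;\bH)$.
\item[(A6)] $D(\beta_\Gamma)\subseteq D(\beta)$, and there are $\varrho,c_0>0$
with $|\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_0$ on $D(\beta_\Gamma)$.
\item[(A7)] $m_0\in\operatorname{int}D(\beta_\Gamma)$,
$\widehat\beta(u_0)\in L^1(\Omega)$ and
$\widehat\beta_\Gamma(u_{0\Gamma})\in L^1(\Gamma)$.
\end{itemize}

\paragraph{Theorem 2.2.}
{\it If {\rm(A2)--(A7)} hold, then {\rm(P)} has a weak solution.}

\medskip
Theorem~2.3, on strong solutions, is stated in Subsection~4.4.

\subsection{Abstract formulation}

For $\bz\in\bV_0$ let
\[
\Phi(\bz):=\frac12|\bz|_{\bV_0}^2+\int_\Omega\widehat\beta(z+m_0)\,dx
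+\int_\Gamma\widehat\beta_\Gamma(z_\Gamma+m_0)\,d\Gamma,
\]
and let $\Phi:=+\infty$ on $\bH_0\setminus\bV_0$. This functional is convex, and
$\Phi(\bv_0)<+\infty$ by (A2) and (A7). Its sublevel sets are bounded in $\bV_0$
and, by Fatou's lemma, closed in $\bV_0$. Being convex, they are weakly compact
in $\bV_0$, so $\Phi$ is lower semicontinuous on $\bH_0$. We denote by
$\partial\Phi$ its subdifferential in $\bH_0$. We shall look for
\begin{equation}\label{E}
\begin{gathered}
\bv\in H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)
\quad\text{such that}\quad\bv(0)=\bv_0,\\
\bg:=\bP\bigl(\bff-\bpi(\bu)\bigr)-\bF^{-1}\bv'\in\partial\Phi(\bv)
\quad\text{a.e.\ in }(0,T).
\end{gathered}
\end{equation}
To control the nonmonotone term, put $\lambda:=\frac12\max\{L,L_\Gamma\}^2$. By
\eqref{interp} and Young's inequality,
\begin{equation}\label{semi}
\bigl|\bigl(\bpi(\bz+\bw)-\bpi(\bz),\bw\bigr)_\bH\bigr|
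\le\frac12|\bw|_{\bV_0}^2+\lambda|\bw|_*^2
\quad\text{for all }\bz\in\bH,\ \bw\in\bV_0 .
\end{equation}

We use the following facts from \cite{Bre73}, in which $X$ is a Hilbert space.
\begin{itemize}
\item[(B1)] (Examples 2.3.3, 2.3.4 and Prop.~2.5.) The subdifferential of a
proper, convex, lower semicontinuous function on $X$ is maximal monotone. A
maximal monotone operator $B$ in $X$ induces one in $L^2(S;X)$, for every finite
measure space $S$. If $y_n\in Bx_n$, $x_n\to x$ strongly and $y_n\to y$ weakly,
then $y\in Bx$.
\item[(B2)] (Prop.~2.6.) The Yosida approximation
$B_\eps:=(I-(I+\eps B)^{-1})/\eps$, $\eps>0$, is monotone and
$1/\eps$-Lipschitz. Moreover, $B_\eps x\in B(x-\eps B_\eps x)$ for all $x$, and
$|B_\eps x|\le|B^\circ x|$ for $x\in D(B)$.
\item[(B3)] (Thm.~3.6 and Prop.~3.12.) Let $\Psi:X\to(-\infty,+\infty]$ be
convex and lower semicontinuous, $\Psi(x_0)<+\infty$, $\lambda\ge0$ and
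$k\in L^2(0,T;X)$. Then there is $x\in H^1(0,T;X)$ with $x(0)=x_0$ and
$\eta:=k+\lambda x-x'\in\partial\Psi(x)$ a.e. The function $\Psi(x)$ is
absolutely continuous on $[0,T]$, with derivative $(\eta,x')_X$.
\end{itemize}

\section{Continuous dependence}

\paragraph{Proof of Theorem 2.1.}
Equation \eqref{w1} says that $\bP\bmu^{(i)}=-\bF^{-1}(\bv^{(i)})'$, whence
$(\bmu^{(1)}-\bmu^{(2)},\bw)_\bH=-(\bw',\bw)_*$. Take $\bz=\bw$ in the
difference of the two equations \eqref{w2}. The monotonicity of the graphs and
\eqref{semi} give
\begin{equation}\label{stab}
\frac{d}{dt}|\bw|_*^2+|\bw|_{\bV_0}^2\le
2\lambda|\bw|_*^2+2\bigl(\bff^{(1)}-\bff^{(2)},\bw\bigr)_\bH
\quad\text{a.e.\ in }(0,T).
\end{equation}
By \eqref{poin}, the last term is at most
$\frac12|\bw|_{\bV_0}^2+2c_p^{-1}|\bff^{(1)}-\bff^{(2)}|_{\bV^*}^2$. Gronwall's
lemma ends the proof. \hfill$\Box$

\section{Existence}

In this section (A2)--(A7) are in force. The letter $C$ denotes constants which
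may change from line to line and never depend on the parameters $\eps$, $n$,
$h$ used below.

\subsection{A priori estimate}

Let $\beta_\eps$ and $\beta_{\Gamma,\eps}$ be the Yosida approximations of
$\beta$ and $\beta_\Gamma$, with the same parameter, and put
$\bbeta_\eps(\bz):=(\beta_\eps(z),\beta_{\Gamma,\eps}(z_\Gamma))$.

\paragraph{Lemma 4.1.}
{\it There is a constant $C$, depending only on $\Omega$, $\varrho$ and $c_0$,
such that}
\[
|\bz|_\bW\le C\bigl(1+|\bz|_\bH+|\bA\bz+\bbeta_\eps(\bz)|_\bH\bigr)
\quad\text{for all }\bz\in\bW\cap\bV,\ \eps>0 .
\]

\paragraph{Proof.}
First, the domination passes to the approximations
(cf.~\cite[Lemma~4.4]{CC13}). Given $r\in\R$, let
$s:=r-\eps\beta_{\Gamma,\eps}(r)$. Then
$\beta_{\Gamma,\eps}(r)\in\beta_\Gamma(s)$, so (B2) and (A6) yield
\begin{equation}\label{dom}
|\beta_\eps(r)|\le|\beta^\circ(s)|+\frac{|r-s|}{\eps}
\le(\varrho+1)|\beta_{\Gamma,\eps}(r)|+c_0 .
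\end{equation}
Now let $\bb:=\bbeta_\eps(\bz)$. We have $\beta_\eps(z)\in H^1(\Omega)$, with
trace $\beta_\eps(z_\Gamma)$, and
$\beta_{\Gamma,\eps}(z_\Gamma)\in H^1(\Gamma)$. Integrating by parts in $\Omega$
and on $\Gamma$, we find
\begin{align*}
(\bA\bz,\bb)_\bH={}&\int_\Omega\beta_\eps'(z)|\nabla z|^2dx
+\int_\Gamma\beta_{\Gamma,\eps}'(z_\Gamma)|\nabla_\Gamma z_\Gamma|^2d\Gamma\\
&+\int_\Gamma\partial_\nu z\,
\bigl(\beta_{\Gamma,\eps}(z_\Gamma)-\beta_\eps(z_\Gamma)\bigr)\,d\Gamma .
\end{align*}
The first two integrals are nonnegative. For the third we use \eqref{dom},
Young's inequality, and the bound
$|\partial_\nu z|_{L^2(\Gamma)}\le\delta|\bA\bz|_\bH+C_\delta|\bz|_\bH$ of
Lemma~B with $\delta$ small:
\[
2(\bA\bz,\bb)_\bH\ge-C|\partial_\nu z|_{L^2(\Gamma)}\bigl(1+|\bb|_\bH\bigr)
\ge-|\bb|_\bH^2-\frac12|\bA\bz|_\bH^2-C\bigl(1+|\bz|_\bH^2\bigr).
\]
Therefore $|\bA\bz+\bb|_\bH^2\ge\frac12|\bA\bz|_\bH^2-C(1+|\bz|_\bH^2)$. Since
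$|\bz|_\bW\le C(|\bA\bz|_\bH+|\bz|_\bH)$ by Lemma~B, the assertion follows.
\hfill$\Box$

\subsection{The stationary problem}

We now describe $\partial\Phi$. The number $\omega$ below is a Lagrange
multiplier for the mass constraint. For multivalued graphs it need not be
unique, so we select it measurably.

\paragraph{Proposition 4.1.}
{\it There are a Borel function $\omega:\bH_0\to\R$ and a constant $C$ such
that, whenever $\bg\in\partial\Phi(\bv)$, one has $\bv\in\bW\cap\bV_0$ and}
\begin{gather}
\bg+\omega(\bg)\one-\bA\bv\in\bbeta(\bv+m_0\one),\label{sel}\\
|\bv|_\bW+|\omega(\bg)|\le C\bigl(1+|\bv|_\bH\bigr)\bigl(1+|\bg|_\bH\bigr).
\label{est}
\end{gather}

\paragraph{Proof.}
The map $\bz\mapsto\bF\bz+\bP\bbeta_\eps(\bz+m_0\one)$ from $\bV_0$ to
$\bV_0^*$ is Lipschitz continuous and strongly monotone. By the contraction
principle, such a map is a bijection with Lipschitz inverse. For
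$\bg\in\bH_0$, let $\bv_\eps$ be the preimage of $\bg$. The number
$\omega_\eps=\omega_\eps(\bg):=m(\bbeta_\eps(\bu_\eps))$ depends continuously
on $\bg$, and
\begin{equation}\label{ell}
a(\bv_\eps,\bz)+\bigl(\bbeta_\eps(\bu_\eps),\bz\bigr)_\bH
=(\bg+\omega_\eps\one,\bz)_\bH
\end{equation}
holds for $\bz\in\bV_0$ and for $\bz=\one$, hence for all $\bz\in\bV$. By
Lemma~B, $\bu_\eps\in\bW$ and
$\bA\bu_\eps+\bbeta_\eps(\bu_\eps)=\bg+\omega_\eps\one$.

By (A6) and (A7), there is $\delta_0>0$ with
$m_0\pm\delta_0\in D(\beta_\Gamma)\subseteq D(\beta)$. Choose
$\sigma=\pm\delta_0$ so that $\sigma\omega_\eps\ge0$, and take
$\bz=\bv_\eps-\sigma\one=\bu_\eps-(m_0+\sigma)\one$ in \eqref{ell}. The
monotonicity of $\bbeta_\eps$ and the last bound in (B2) give
\begin{align*}
|\bv_\eps|_{\bV_0}^2+\delta_0\bigl(|\Omega|+|\Gamma|\bigr)|\omega_\eps|
&\le(\bg,\bv_\eps)_\bH
-\bigl(\bbeta_\eps((m_0+\sigma)\one),\bv_\eps-\sigma\one\bigr)_\bH\\
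&\le C\bigl(1+|\bv_\eps|_\bH\bigr)\bigl(1+|\bg|_\bH\bigr).
\end{align*}
So $\bv_\eps$ is bounded in $\bV_0$ for fixed $\bg$. Moreover, Lemma~4.1 applied
to $\bu_\eps$ shows that
\begin{equation}\label{esteps}
|\bv_\eps|_\bW+|\omega_\eps|
\le C\bigl(1+|\bv_\eps|_\bH\bigr)\bigl(1+|\bg|_\bH\bigr).
\end{equation}
In particular, $\omega(\bg):=\limsup_{n\to\infty}\omega_{1/n}(\bg)$ is finite,
and it is a Borel function of $\bg$.

Along a subsequence of $\eps=1/n$, we have $\omega_\eps\to\omega(\bg)$ and
$\bv_\eps\to\tilde\bv$ weakly in $\bW$ and strongly in $\bH$, for some
$\tilde\bv\in\bW\cap\bV_0$. Then $\bbeta_\eps(\bu_\eps)$ converges weakly in
$\bH$ to $\bxi:=\bg+\omega(\bg)\one-\bA\tilde\bv$. Since
$\bbeta_\eps(\bu_\eps)\in\bbeta(\bu_\eps-\eps\bbeta_\eps(\bu_\eps))$, (B1) shows
that $\tilde\bv$ satisfies \eqref{sel}. By \eqref{esteps}, it also satisfies
\eqref{est}.

Finally, let $\bg\in\partial\Phi(\bv)$, so that $\Phi(\bv)<+\infty$. We use
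first $\bxi\in\bbeta(\tilde\bv+m_0\one)$ and then the definition of
$\partial\Phi(\bv)$:
\[
\Phi(\bv)-\frac12|\bv-\tilde\bv|_{\bV_0}^2
\ge\Phi(\tilde\bv)+(\bA\tilde\bv+\bxi,\bv-\tilde\bv)_\bH
=\Phi(\tilde\bv)+(\bg,\bv-\tilde\bv)_\bH\ge\Phi(\bv).
\]
Hence $\bv=\tilde\bv$. \hfill$\Box$

\paragraph{Corollary 4.1.}
{\it Every solution $\bv$ of \eqref{E} is the first component of a weak solution
of {\rm(P)} which satisfies
\begin{equation}\label{point}
|\bv(t)|_\bW+|\bmu(t)|_\bV+|\bxi(t)|_\bH
\le C\bigl(1+|\bff(t)|_\bH+|\bv'(t)|_*\bigr)
\quad\text{for a.a.\ }t\in(0,T).
\end{equation}
Here $C$ depends on $\bv$ only through $|\bv|_{L^\infty(0,T;\bH)}$.}

\paragraph{Proof.}
With $\bg$ as in \eqref{E}, apply Proposition~4.1 at almost every time and set
\[
\bxi:=\bg+\omega(\bg)\one-\bA\bv,\qquad
\bmu:=-\bF^{-1}\bv'+\bigl(\omega(\bg)+m(\bpi(\bu)-\bff)\bigr)\one .
\]
These functions are measurable in time. Indeed, $\omega$ is Borel, and
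$(\bA\bv,\bz)_\bH=a(\bv,\bz)$ is measurable for $\bz$ in the dense subspace
$\bV$ of the separable space $\bH$. By Lemma~B, $\bv$ is then measurable with
values in $\bW$. The definitions give \eqref{w1} and
$\bmu=\bA\bv+\bxi+\bpi(\bu)-\bff$, which implies \eqref{w2}. The inclusion
$\bxi\in\bbeta(\bu)$ is \eqref{sel}. Lastly, \eqref{est} gives \eqref{point},
whose right-hand side belongs to $L^2(0,T)$. \hfill$\Box$

\subsection{The evolution problem}

\paragraph{Proof of Theorem 2.2.}
By Corollary~4.1, it is enough to solve \eqref{E}. Let $\widehat\pi$ and
$\widehat\pi_\Gamma$ be primitives of $\pi$ and $\pi_\Gamma$. The functional
\[
R(\bz):=\int_\Omega\widehat\pi(z+m_0)\,dx
+\int_\Gamma\widehat\pi_\Gamma(z_\Gamma+m_0)\,d\Gamma+\frac\lambda2|\bz|_*^2
\]
is of class $C^1$ on $\bH_0$, with gradient
$R'(\bz)=\bP\bpi(\bz+m_0\one)+\lambda\bF^{-1}\bz$. By \eqref{semi},
$R+\frac14|\cdot|_{\bV_0}^2$ has a monotone derivative on $\bV_0$. It is
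therefore convex and lies above a continuous affine function. Define
$\Psi:=\Phi+R$ on $\bV_0$ and $\Psi:=+\infty$ on $\bV_0^*\setminus\bV_0$. Then
$\Psi$ is convex and
\begin{equation}\label{coer}
\Psi(\bz)\ge\frac18|\bz|_{\bV_0}^2-C\quad\text{for all }\bz\in\bV_0 .
\end{equation}
As for $\Phi$, its sublevel sets are weakly compact in $\bV_0$. Thus $\Psi$ is
lower semicontinuous on $\bV_0^*$.

\medskip\noindent
{\it The case $\bff\in L^2(0,T;\bV)$.}
Apply (B3) in $X=\bV_0^*$ with $k=\bF\bP\bff$ and $x_0=\bv_0$. We obtain
$\bv\in H^1(0,T;\bV_0^*)$ such that $\Psi(\bv)$ is absolutely continuous and
\begin{equation}\label{energy}
\frac{d}{dt}\Psi(\bv)+|\bv'|_*^2
=\lambda(\bv,\bv')_*+\langle\bv',\bP\bff\rangle .
\end{equation}
By \eqref{coer}, $\bv\in L^\infty(0,T;\bV_0)$. At almost every time, the
inclusion in (B3) reads
\[
\Psi(\by)-\Psi(\bv)\ge
\bigl(\bP\bff+\bF^{-1}(\lambda\bv-\bv'),\by-\bv\bigr)_\bH
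=\bigl(\bg+R'(\bv),\by-\bv\bigr)_\bH\quad\text{for all }\by\in\bV_0,
\]
with $\bg$ defined as in \eqref{E}. Take $\by=\bv+\theta(\bz-\bv)$, where
$\bz\in\bV_0$ and $0<\theta<1$. Using the convexity of $\Phi$, dividing by
$\theta$ and letting $\theta\to0$, we get
$\Phi(\bz)-\Phi(\bv)\ge(\bg,\bz-\bv)_\bH$. So $\bv$ solves \eqref{E}.

\medskip\noindent
{\it The case $\bff\in W^{1,1}(0,T;\bH)$.}
Since $\bV$ is dense in $\bH$, by approximating $\bff(0)$ and $\bff'$ we find
$\bff_n\in W^{1,1}(0,T;\bV)$ with $\bff_n\to\bff$ in $W^{1,1}(0,T;\bH)$, hence
in $C([0,T];\bH)$. Let $\bv_n$ be the solution just constructed for $\bff_n$.
By \eqref{coer}, there is a constant $K$, independent of $n$, such that
\[
e_n:=\Psi(\bv_n)-(\bff_n,\bv_n)_\bH+K\ge1+\frac1{16}|\bv_n|_{\bV_0}^2 .
\]
From \eqref{energy} and the product rule for
$(\bff_n,\bv_n)_\bH=\langle\bv_n,\bP\bff_n\rangle$, we have
\[
e_n'+|\bv_n'|_*^2=\lambda(\bv_n,\bv_n')_*-(\bff_n',\bv_n)_\bH
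\le\frac12|\bv_n'|_*^2+C\bigl(1+|\bff_n'|_\bH\bigr)e_n .
\]
As $e_n(0)$ is bounded, Gronwall's lemma bounds $\bv_n$ in
$H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)$. By Corollary~4.1 and Theorem~2.1,
$\{\bv_n\}$ is a Cauchy sequence in $C([0,T];\bV_0^*)\cap L^2(0,T;\bV_0)$. Its
limit $\bv$ thus satisfies the first line of \eqref{E}, and
\[
\partial\Phi(\bv_n)\ni\bP\bigl(\bff_n-\bpi(\bu_n)\bigr)-\bF^{-1}\bv_n'
\to\bP\bigl(\bff-\bpi(\bu)\bigr)-\bF^{-1}\bv'
\quad\text{weakly in }L^2(0,T;\bH_0).
\]
The second line of \eqref{E} now follows from (B1). \hfill$\Box$

\subsection{Regularity result}

For strong solutions we add two assumptions.
\begin{itemize}
\item[(A8)] $\bff\in H^1(0,T;\bH)$.
\item[(A9)] $\bu_0\in\bW\cap\bV$, and there is $\bxi_0\in\bH$ such that
$\bxi_0\in\bbeta(\bu_0)$ and
\[
\bmu_0:=\bA\bu_0+\bxi_0+\bpi(\bu_0)-\bff(0)\in\bV .
\]
\end{itemize}

\paragraph{Remark 1.}
The corresponding hypothesis in \cite{CF15} is that $\bu_0\in\bW\cap\bV$ and
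that $\bA\bu_0+\bb_\eps+\bpi(\bu_0)-\bff(0)$ stays bounded in $\bV$ as
$\eps\to0$, where
$\bb_\eps:=(\beta_\eps(u_0),\beta_{\Gamma,\eps\varrho}(u_{0\Gamma}))$. It
implies (A9). Indeed, $\bb_\eps$ is then bounded in $\bH$, and by (B1) and (B2)
any of its weak limit points can serve as $\bxi_0$. Hence the next statement
contains \cite[Theorem~2.3]{CF15}.

\paragraph{Theorem 2.3.}
{\it If {\rm(A3)}, {\rm(A4)} and {\rm(A6)--(A9)} hold, then {\rm(P)} has a
strong solution.}

\paragraph{Proof.}
Since (A8) and (A9) imply (A5) and (A2), there is a weak solution
$(\bv,\bmu,\bxi)$ satisfying \eqref{point}. By (A9), the constant triplet
$(\bv_0,\bs 0,\bxi_0)$ is a weak solution for the source $\bff(0)+\bmu_0$. So
\eqref{stab} applies to $\bw:=\bv-\bv_0$. For $0<t<h<T$ we have
$|\bff(t)-\bff(0)|_\bH^2\le Ch$ and
$|(\bmu_0,\bw)_\bH|\le|\bP\bmu_0|_{\bV_0}|\bw|_*$, whence
\[
2\bigl(\bff(t)-\bff(0)-\bmu_0,\bw(t)\bigr)_\bH
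\le|\bw(t)|_{\bV_0}^2+\frac1h|\bw(t)|_*^2+Ch .
\]
Thus $\frac{d}{dt}|\bw|_*^2\le(2\lambda+1/h)|\bw|_*^2+Ch$ a.e.\ in $(0,h)$. As
$\bw(0)=\bs0$, Gronwall's lemma gives $|\bv(h)-\bv_0|_*^2\le Ch^2$. Next, apply
Theorem~2.1 on $(0,T-h)$ to the solution and its translate by $h$. By (A8),
\[
|\bv(t+h)-\bv(t)|_*^2+\int_0^t|\bv(s+h)-\bv(s)|_{\bV_0}^2\,ds\le Ch^2
\quad\text{for all }t\in[0,T-h].
\]
Therefore $\bu'=\bv'\in L^\infty(0,T;\bV_0^*)\cap L^2(0,T;\bV_0)$. Also
$\bu'\in L^\infty(0,T;\bV^*)$, because
$(\bu',\bz)_\bH=\langle\bv',\bP\bz\rangle$ for $\bz\in\bV$.

The right-hand side of \eqref{point} is now bounded, which gives the other
$L^\infty$ properties in Definition~2.2. Moreover,
$a(\bmu,\bz)=-(\bu',\bz)_\bH$ holds for $\bz\in\bV_0$ by \eqref{w1}, and both
sides vanish for $\bz=\one$. Lemma~B then shows that $\bmu\in L^2(0,T;\bW)$ and
$\bu'+\bA\bmu=\bs0$, that is, \eqref{P1} and \eqref{P3}. Finally, \eqref{P2} and
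\eqref{P4} are the components of $\bmu=\bA\bu+\bxi+\bpi(\bu)-\bff$,
$\bxi\in\bbeta(\bu)$, and \eqref{P5} is $\bv(0)=\bv_0$. \hfill$\Box$

\paragraph{Remark 2.}
Under the other assumptions of Theorem~2.3, (A9) is also necessary. Given a
strong solution, choose times $t_n\to0$ at which \eqref{P2} and \eqref{P4} hold
and such that $(\bu,\bmu,\bxi)(t_n)$ converges weakly in
$\bW\times\bV\times\bH$. Since $\bu(t_n)\to\bu_0$ in $\bV$ and
$\bff(t_n)\to\bff(0)$ in $\bH$, (B1) yields (A9) in the limit.

\section{Appendix}

The two linear lemmas below are known (see \cite[Appendix]{CF15} and
\cite{CGS18}). We prove them so that nothing above depends on those papers.

\paragraph{Lemma A.}
{\it The space $\bV$ is dense in $\bH$, the space $\bV_0$ is dense in $\bH_0$,
and \eqref{poin} holds.}

\paragraph{Proof.}
Let $\bz\in\bH$ be orthogonal to $\bV$. Testing with $C_c^\infty(\Omega)$ gives
$z=0$, and then testing with $C^\infty(\overline\Omega)$ gives $z_\Gamma=0$. So
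$\bV$ is dense in $\bH$, and $\bV_0=\bP\bV$ is dense in $\bH_0=\bP\bH$. Now let
$\bz\in\bV_0$ and let $c$ be the average of $z$ over $\Omega$. Since $\bz$ is
orthogonal to $\one$, the trace and Poincar\'e--Wirtinger inequalities give
\[
|\bz|_\bH\le|\bz-c\one|_\bH\le C|z-c|_{H^1(\Omega)}
\le C|\nabla z|_{L^2(\Omega)} .
\]
This implies \eqref{poin}. \hfill$\Box$

\medskip
We recall three classical facts (see, e.g., \cite{LM72}). Each comes with the
corresponding linear estimate.
\begin{itemize}
\item[(E1)] If $z\in H^1(\Omega)$, $\Delta z\in L^2(\Omega)$ and
$z_{|_\Gamma}\in H^{3/2}(\Gamma)$, then $z\in H^2(\Omega)$.
\item[(E2)] If $y\in H^1(\Gamma)$ and $\Delta_\Gamma y\in H^s(\Gamma)$, where
$s\in\{-1/2,0\}$, then $y\in H^{s+2}(\Gamma)$.
\item[(E3)] If $z\in H^1(\Omega)$ and $\Delta z\in L^2(\Omega)$, Green's formula
defines $\partial_\nu z\in H^{-1/2}(\Gamma)$. If $z\in H^{7/4}(\Omega)$, then
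$\partial_\nu z\in L^2(\Gamma)$.
\end{itemize}

\paragraph{Lemma B.}
{\it If $\bz\in\bV$ and $\bg\in\bH$ satisfy $a(\bz,\by)=(\bg,\by)_\bH$ for all
$\by\in\bV$, then $\bz\in\bW$ and $\bA\bz=\bg$. Moreover, for all
$\bz\in\bW\cap\bV$ and $\delta>0$,
\[
|\bz|_\bW\le C\bigl(|\bA\bz|_\bH+|\bz|_\bH\bigr),\qquad
|\partial_\nu z|_{L^2(\Gamma)}\le\delta|\bA\bz|_\bH+C_\delta|\bz|_\bH,
\]
where $C$ depends only on $\Omega$, and $C_\delta$ only on $\Omega$ and
$\delta$.}

\paragraph{Proof.}
Test functions in $C_c^\infty(\Omega)$ give $-\Delta z=g$, so that
$\partial_\nu z\in H^{-1/2}(\Gamma)$. Test functions in
$C^\infty(\overline\Omega)$ then give
$-\Delta_\Gamma z_\Gamma=g_\Gamma-\partial_\nu z$. Hence
$z_\Gamma\in H^{3/2}(\Gamma)$ by (E2), and $z\in H^2(\Omega)$ by (E1). Now
$\partial_\nu z\in L^2(\Gamma)$, and (E2) yields $z_\Gamma\in H^2(\Gamma)$. The
accompanying estimates give $|\bz|_\bW\le C(|\bg|_\bH+|\bz|_\bV)$. Since
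$|\bz|_\bV^2=|\bz|_\bH^2+(\bg,\bz)_\bH$, the first inequality follows. The
second is a consequence of the first, of Young's inequality, and of
\[
|\partial_\nu z|_{L^2(\Gamma)}\le C|z|_{H^{7/4}(\Omega)}
\le C|z|_{H^2(\Omega)}^{7/8}|z|_{L^2(\Omega)}^{1/8},
\]
which holds by (E3) and interpolation. \hfill$\Box$

\end{document}
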